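\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ul}{u^{\mathrm{lin}}}
\newcommand{\M}{{\mathcal M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{\sc Example}[section]
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[The critical exponent for fractional wave equations]{A Strauss type critical exponent for semilinear fractional wave equations with scale-invariant damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

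\begin{abstract}
We determine the critical exponent for the global existence of small data solutions to
\[
u_{tt}+(-\Delta)^\sigma u+\frac{\mu}{1+t}u_t=|u|^p,\qquad t\ge0,\quad x\in\R^n,
\]
for $\frac12\le\sigma<1$, $n\le4\sigma$ and every $\mu\ge0$. It is
\[
p_c=\max\Big\{1+\frac{2\sigma}{n-\sigma+\sigma\min\{\mu,1\}},\ p_*\Big\},
\]
where $p_*>1$ solves
\[
(p-1)\Big(\frac{n+\mu}2\,p+\frac n\sigma-n\Big)=2p .
\]
Thus the Kato and Fujita type exponents given by scaling are in general not critical, even without damping. Between them and $p_*$, every small multiple of a nonzero Schwartz datum has a finite lifespan, whose order we find up to an arbitrarily small power. For $u_{tt}+(-\Delta)^{1/2}u=|u|^p$ the critical exponent is $(3+\sqrt{17})/2$ on the line and $2$ in the plane.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with global existence and nonexistence for the Cauchy problem
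\begin{equation}\label{CP}
\begin{cases}
u_{tt}+(-\Delta)^\sigma u+\frac{\mu}{1+t}u_t=|u|^p, & t\ge0,\ x\in\R^n,\\
u(0,x)=0,\quad u_t(0,x)=\eps u_1(x), & x\in\R^n,
\end{cases}
\end{equation}
where $0<\sigma<1$, $\mu\ge0$, $p>1$ and $\eps>0$ is small. The critical exponent is the power above which all small solutions are global and below which this fails.

We first recall the case $\sigma=1$. For $\mu=0$, Kato \cite{K} proved nonexistence up to the power $\frac{n+1}{n-1}$ suggested by scaling. The true threshold is larger: it is the Strauss exponent $p_S(n)$, the positive root of $(n-1)p^2-(n+1)p-2=0$. This was shown by John \cite{J} for $n=3$ and by Glassey \cite{G} for $n=2$; see \cite{Si,GLS} for higher dimensions. For $\mu>0$, the work of D'Abbicco, Lucente and Reissig \cite{DLR} led to the conjectured value $\max\{p_S(n+\mu),1+\frac2n\}$. We refer to \cite{IS} for blow-up, and to \cite{DA,LY} and their references for global existence.

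For $\sigma>1$ the known sharp results involve only the scaling exponent
\begin{equation}\label{p0}
p_0=1+\frac{2\sigma}{n-\sigma+\sigma\min\{\mu,1\}},
\end{equation}
which is of Kato type for $\mu<1$ and of Fujita type for $\mu\ge1$. Ebert and Louren\c co \cite{EL} proved that it is critical for $\mu=0$ and $\sigma<n\le2\sigma$. Ebert, Marques and Nunes do Nascimento \cite{EMN}, whose paper is our starting point, proved that it is critical in low dimensions for certain ranges of $\mu$ on both sides of $\mu=1$. Aslan and Ebert \cite{AE} have enlarged these ranges for $\sigma\ge2$.

Much less is known for $\sigma<1$. For $\mu=0$, D'Abbicco and Fujiwara \cite{DF} proved nonexistence up to $p_0$, and a well-posedness theory based on Strichartz estimates is given in \cite{Di}. If the damping is replaced by $(-\Delta)^\theta u_t$ with $\sigma<2\theta\le2\sigma$, the Kato type exponent is still critical for $n=1$ and $\frac25\le\sigma<1$, see \cite{DE}. To our knowledge, the critical exponent of \eqref{CP} has not been determined for any $\sigma<1$.

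Our goal is to find it for all $\mu\ge0$ when
\begin{equation}\label{H}
\tfrac12\le\sigma<1,\qquad n\le4\sigma,
\end{equation}
that is, for $\frac12\le\sigma<1$ if $n=1,2$, and for $\frac34\le\sigma<1$ if $n=3$. A new exponent $p_*$ appears, for the following reason. Waves of frequency one fill the region $|x|\approx t$ with amplitude $t^{-(n+\mu)/2}$. Since $|u|^p\ge0$, they produce a source of mass $t^{n+1-(n+\mu)p/2}$ on the time interval $[t,2t]$. This source drives the very low frequencies, which travel faster and occupy $|x|\lesssim t^{1/\sigma}$. On that scale a global solution can carry at most the mass $t^{1+n/\sigma-2p/(p-1)}$. The two powers agree when $p=p_*$.

To turn this into a nonexistence proof we combine the test function method of \cite{Z,DF} with a pairing against free waves. The closest earlier argument known to us is that of Miyazaki and Sobajima \cite{MS}, who exclude scattering states below the Strauss exponent for Schr\"odinger equations without gauge invariance. To exclude global solutions we must also show that the nonlinearity cannot absorb the radiation. This follows from an almost sharp lower bound for the lifespan.

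Most of the work lies in the existence part. We use the scaling and rotation vector fields, as in \cite{Kl,Wu}, and local smoothing \cite{AH,KPV}. These tools alone do not close the estimates near $p_*$. A source near $|x|\approx t$ which fluctuates slowly in time emits long waves, and estimating them costs up to half a derivative at each step of the iteration. We avoid this loss by writing the solution locally as $v+\re(Ae^{i\phi})$ plus a small remainder, and by proving that $v$ and $A$ have additional regularity along the rays $x/t=\mathrm{const}$. The average of $|u|^p$ over the phase inherits this regularity. The splitting of a nonlinearity into harmonics of a phase is familiar from nonlinear geometric optics and from \cite{MM}.

The paper is organized as follows:
\begin{itemize}
\item Section \ref{results} contains the statements and some comments;
\item in Section \ref{linear} we prove weighted estimates for the linear problem;
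\item in Section \ref{existence} we deduce global existence and the lower bound for the lifespan;
\item in Section \ref{test} we prove the nonexistence results;
\item the Appendix fixes notation and collects standard facts on multipliers and Hankel functions.
\end{itemize}

\section{Main results}\label{results}

Throughout, $u_1$ is a real Schwartz function. A \emph{solution} of \eqref{CP} on $[0,T)$ is a real function
\[
u\in C([0,T),H^\sigma)\cap C^1([0,T),L^2)
\]
which satisfies \eqref{CP} and is bounded on $[0,T']\times\R^n$ for every $T'<T$. It is unique, by the energy inequality. The lifespan $T_\eps$ is the supremum of the $T$ for which a solution exists. We put
\begin{equation}\label{gamma}
d=\frac{n+\mu}2,\qquad \gamma(p)=2p-(p-1)\Big(dp+\frac n\sigma-n\Big).
\end{equation}
Since $\gamma$ is a concave quadratic with $\gamma(1)=2$, it has exactly one root $p_*>1$. With $p_0$ as in \eqref{p0}, let
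\[
p_c=\max\{p_0,p_*\}.
\]

\begin{theorem}\label{thmE}
Assume \eqref{H}, $\mu\ge0$ and $p>p_c$. There is $\eps_0>0$, depending on $u_1$ only through finitely many Schwartz seminorms, such that \eqref{CP} has a unique global solution for $0<\eps\le\eps_0$. Moreover, for some $c>0$,
\[
\|u(t,\cdot)\|_{L^\infty}\lesssim\eps(1+t)^{-c},\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
There is no upper bound on $p$. The same proof applies to the nonlinearities $\pm|u|^{p-1}u$.
\end{remark}

The second result shows that $p_*$ cannot be lowered. It needs no sign condition on the datum.

\begin{theorem}\label{thmB}
Assume \eqref{H}, $\mu\ge0$, $p_0<p<p_*$ and $u_1\not\equiv0$. There is $C>0$ such that, for every $\delta>0$ and all sufficiently small $\eps$,
\[
\eps^{-\frac{p(p-1)}{\gamma(p)}+\delta}\le T_\eps\le C\eps^{-\frac{p(p-1)}{\gamma(p)}} .
\]
\end{theorem}

\begin{remark}
We have $p_*>p_0$ if and only if $dp_0<n+1+\min\{\mu,1\}$. For $n\ge2$ this means
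\[
\mu<\mu_*=\frac{n(n+4-2\sigma)}{n+2\sigma}.
\]
Hence, under \eqref{H} with $n=2,3$, the Kato type exponent is never critical, and the Fujita type exponent takes over at $\mu_*>n$ instead of at $\mu=1$. For $n=1$ the condition is again $\mu<\mu_*$, except that $p_c=p_0$ when $\sigma(5-\mu^2)\ge3+\mu$.
\end{remark}

\begin{example}
Let $\sigma=\frac12$ and $\mu=0$. The linear part of $u_{tt}+|D|u=|u|^p$ is that of gravity waves on deep water. The critical exponent is $(3+\sqrt{17})/2$ for $n=1$ and $2$ for $n=2$, while the Kato type exponents are $3$ and $\frac53$.
\end{example}

The next two statements do not require \eqref{H}. The first is an adaptation of \cite[Propositions 2.1 and 2.2]{EMN} and of \cite{DF}, included to complete the picture.

\begin{proposition}\label{propK}
Let $n\ge1$, $0<\sigma<1$, $\mu\ge0$ and $1<p\le p_0$. If $\int u_1\,dx>0$, then \eqref{CP} has no global solution for any $\eps>0$.
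\end{proposition}

\begin{proposition}\label{propS}
Let $n\ge1$, $0<\sigma<1$, $\mu\ge0$ and $1<p<\max\{p_*,1+\frac{4\sigma}{n+\mu}\}$. Let $u$ be a global solution of \eqref{CP}, and let $v$ be a real finite energy solution of the linear equation. If
\[
(1+t)^{\mu/2}\big(\|u-v\|_{\dot H^\sigma}+\|u_t-v_t\|_{L^2}\big)\to0\qquad\text{as }t\to\infty,
\]
then $v=0$.
\end{proposition}

\begin{remark}
By Theorems \ref{thmE} and \ref{thmB} and Proposition \ref{propK}, $p_c$ is the critical exponent of \eqref{CP} under \eqref{H}. We do not decide the limit case $p=p_*>p_0$, nor do we find the critical exponent outside \eqref{H}. The bound on $n$ in \eqref{H} appears to be natural. Indeed, $1+\frac{4\sigma}{n+\mu}>p_*$ exactly when $\mu<n-4\sigma$, so Proposition \ref{propS} suggests that the formula for $p_c$ changes for small $\mu$ as soon as $n>4\sigma$.
\end{remark}

\section{Weighted estimates for solutions}\label{linear}

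From now on we write $t$ in place of $1+t$, so that the data are given at $t=1$. We denote by $\omega$ both $|\xi|^\sigma$ and $|D|^\sigma$, and we set $L=\partial_t^2+\frac\mu t\partial_t+\omega^2$ for $t>0$. With the multiplier $\psi$ of Lemma \ref{hankel}, put
\[
EF(t)=\int_0^t\psi(t,s,D)F(s)\,ds,\qquad \ul(t)=\mathbf 1_{t\ge1}\,\psi(t,1,D)u_1 .
\]
In this section and the next we assume \eqref{H}, that is,
\[
n_*:=\max\{1,n/2\}\le2\sigma<2 .
\]

\subsection*{Parameters}
Let $\mu_0=\mu$ if $\mu<1$. If $\mu\ge1$, let $\mu_0\in(0,1)$ be a number which may be taken close to $1$. Put $a_1=n-\sigma+\sigma\mu_0$. Given $q>1$ and $\beta$, define $a$ and $b$ by
\[
a=\frac{2\sigma}{q-1}=\sigma b+(1-\sigma)\beta ,
\]
so that $aq=a+2\sigma$. We call $(q,\beta,\kappa)$ \emph{admissible} if
\begin{equation}\label{adm}
\frac{n-1}2<\beta<\min\Big\{a,\frac nq\Big\},\qquad b\le d,\qquad 0\le\kappa\le1,\qquad a+\sigma\kappa<a_1 .
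\end{equation}

\begin{lemma}\label{param}
If $q>p_c$ is close to $p_c$, there are $\mu_0$ and $\beta$ such that $(q,\beta,0)$ is admissible. If $p_c=p_*$, then $b\to d$ as $q\to p_*$.
\end{lemma}

\begin{proof}
Since $q>p_0$, we can arrange $a<a_1$. For $\beta=n/q$ we have
\[
b=d+\frac{\gamma(q)}{q(q-1)}<d .
\]
If $a<n/q$, then for $\beta=a$ we have $b=a<n-2\sigma\le n/2\le d$. So any $\beta$ slightly below $\min\{a,n/q\}$ works, provided this minimum exceeds $\frac{n-1}2$. This is clear for $n=1$. For $n=2,3$ we have $d(p_*-1)<2$ and $p_0<1+\frac2{n-1}$, so we may assume $q<1+\frac4n$. Then $a>\frac{\sigma n}2\ge\frac{n-1}2$ and $\frac nq>\frac{n^2}{n+4}>\frac{n-1}2$. The last claim follows from the displayed formula, because $b$ is decreasing in $\beta$.
\end{proof}

Fix an admissible triple. Then
\begin{equation}\label{short}
b>a>\beta,\qquad b(q-1)>2\sigma\ge n_* .
\end{equation}
By \eqref{short} and $\beta q<n$, we can fix $\ell$ with
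\begin{equation}\label{ell}
\max\Big\{0,\ \beta q-b(q-1)-\frac{n-1}2\Big\}<\ell<\min\Big\{\frac12,\ \beta-\frac{n-1}2\Big\}.
\end{equation}
We put $\eta=\ell(1-\sigma)/\sigma\in(0,\frac12)$.

\subsection*{Cells and weights}
For $T,R>0$ we consider the cell
\[
Q=Q_{T,R}=\{T/2\le t\le2T,\ R/2\le|x|\le2R\},
\]
and we define $Q^*$ in the same way with $4$ in place of $2$. With $\varphi$ as in the Appendix, let $\chi_Q=\varphi(t/T)\varphi(|x|/R)$ and $F_Q=\chi_QF$. Sums over cells always run over $T,R\in2^{\mathbb Z}$. Put
\[
\lambda_Q=(T/R)^{1/(1-\sigma)},\qquad \tau_Q=R\lambda_Q=T\lambda_Q^\sigma .
\]
A wave leaving the origin at $t=0$ reaches $Q$ when its frequency is about $\lambda_Q$. We call $Q$ \emph{interior} if $R^\sigma\le T$, that is $\tau_Q\ge1$, and \emph{exterior} otherwise. The weights for solutions and for sources are
\[
W(T,R)=\begin{cases}T^{\beta-b}R^{-\beta}=\lambda_Q^a\tau_Q^{-b},& R^\sigma\le T,\\ R^{-a}(T/R^\sigma)^\kappa,& R^\sigma>T,\end{cases}
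\qquad
Y(T,R)=\min\{T^{\beta-b}R^{-\beta},R^{-a}\}^q .
\]
We also write $W_Q$ and $Y_Q$. We always have $W_Q\le R^{-a}$. On interior cells $Y_Q=W_Q^q$ and $W_Q\ge T^{-a/\sigma}$, while on exterior cells $Y_Q=R^{-a-2\sigma}$. Under $(T,R)\mapsto(\lambda^\sigma T,\lambda R)$, the weights $W$ and $Y$ are homogeneous of degrees $-a$ and $-a-2\sigma$.

\subsection*{Local norms}
Let $\Gamma$ be the collection of the vector fields
\[
S=\sigma t\partial_t+x\cdot\nabla,\qquad x_j\partial_k-x_k\partial_j .
\]
The rotations commute with $L$, and $LS=(S+2\sigma)L$. The phase
\[
\phi(t,x)=(1-\sigma)\,t\,(\sigma t/|x|)^{\sigma/(1-\sigma)}
\]
satisfies
\begin{equation}\label{eik}
\Gamma\phi=0,\qquad \phi_t=\omega(\nabla\phi),\qquad (\nabla\omega)(\nabla\phi)=-x/t,\qquad |\nabla\phi|\approx\lambda_Q\ \text{ on }Q .
\end{equation}
Along rays we use the notation
\[
S_1=t\partial_t+x\cdot\nabla,\qquad v^h(t,x)=v(e^ht,e^hx),\qquad \Delta_hv=v^h-v .
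\]
Let $\|v\|_Q=(TR^n)^{-1/2}\|v\|_{L^2(\R_+\times\R^n)}$. If $Q$ is interior and $v$ is supported in $Q^*$, we put
\[
\|v\|_{B_Q}=\|v\|_{L^\infty}+T\|v_t\|_Q+R\|\nabla v\|_Q+\sup_{0<h\le1}\frac{\|\Delta_h^2v\|_Q}{e_Q(h)},
\]
where
\[
e_Q(h)=h^{1+\ell}+h(h\tau_Q)^{-\eta}.
\]
Since $h^2\le e_Q(h)$, multiplication by a fixed smooth function of $(t/T,x/R)$ is bounded in this norm.

For a real function $u$ we define
\[
[u]_Q=\|u\|_{L^\infty(Q)}+\|\mathbf 1_Q\Gamma u\|_Q+\inf\big(\|v\|_{B_Q}+\|A\|_{B_Q}+\tau_Q\|\rho\|_Q\big),
\]
where the infimum is over the representations
\begin{equation}\label{two}
u=v+\re(Ae^{i\phi})+\rho\quad\text{on }Q,\qquad v,\rho\ \text{real}.
\end{equation}
For a real source $F$ we define
\begin{multline*}
\{F\}_Q=\|F_Q\|_{L^\infty}+\|\Gamma F_Q\|_Q\\
+\inf\Big(\sup_\theta\|G(\cdot,\theta)\|_{B_Q}+R\big\|\sup_\theta|\nabla_xG(\cdot,\theta)|\big\|_Q+\tau_Q\|H\|_Q\Big).
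\end{multline*}
Here the infimum is over the representations $F_Q=G(t,x,\phi(t,x))+H$, with $G$ and $H$ real and supported in $Q$, and $G(t,x,\theta)$ of period $2\pi$ in $\theta$. On exterior cells both infima are omitted. All these quantities are invariant under $(t,x)\mapsto(\lambda^\sigma t,\lambda x)$.

\begin{lemma}\label{harm}
Let $Q$ be interior, $\{F\}_Q\le1$, $k\in\{0,1\}$ and $N\ge1$. Then
\[
e^{-ik\phi}F_Q=G_k+\sum_{j=0}^N\lambda_Q^{-j}\dv^jH_j,
\]
where $G_k$ and the tensors $H_j$ are supported in $Q$, $G_0$ is real, and
\[
\|G_k\|_{B_Q}+\|H_N\|_Q+\tau_Q\sum_{j<N}\|H_j\|_Q\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $G_k$ be the mean of $e^{-ik\theta}G$ in $\theta$, and let $V=e^{-ik\theta}G-G_k$. Then $V$ has mean zero in $\theta$, and
\[
\|V\|_{L^\infty}+R\big\|\sup_\theta|\nabla_xV|\big\|_Q\lesssim1 .
\]
Let $V^+$ be the primitive of $V$ in $\theta$ with mean zero, multiplied by $\lambda_Q\nabla\phi/|\nabla\phi|^2$. Its components have the same two properties, and
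\[
V(\cdot,\phi)=\lambda_Q^{-1}\dv\big[V^+(\cdot,\phi)\big]-\lambda_Q^{-1}(\dv_xV^+)(\cdot,\phi).
\]
The last term is $O(\tau_Q^{-1})$ in $\|\cdot\|_Q$, as is $e^{-ik\phi}H$. It remains to apply this identity $N$ times.
\end{proof}

We can now state the two linear estimates.

\begin{proposition}\label{free}
If $T<\frac12$, then $[\ul]_Q=0$. If $T\ge\frac12$, then
\begin{equation}\label{freeest}
[\ul]_Q\lesssim\begin{cases}T^{-a_1/\sigma}+\min\{1,\lambda_Q\}^{a_1}\tau_Q^{-d},& Q\text{ interior},\\ R^{-a_1},& Q\text{ exterior}.\end{cases}
\end{equation}
In particular $[\ul]_Q\lesssim W_Q$ for all $Q$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be any product of at most two of the fields $t\partial_t$ and $|x|\partial_j$, and let $c_\lambda=\lambda^{a_1}\jp\lambda^{-N}$. Consider $P_\lambda\ul$ on $Q^*\cap\{t\ge1\}$. If $T\lambda^\sigma\lesssim1$, Lemma \ref{hankel}(ii) gives
\begin{equation}\label{nonst}
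|\mathcal DP_\lambda\ul|\lesssim c_\lambda(1+\lambda R+\lambda^\sigma T)^{-N}.
\end{equation}
Otherwise, by Lemma \ref{hankel}(i),
\[
P_\lambda\ul=c_\lambda(t\lambda^\sigma)^{-\mu/2}\im\int e^{i(\lambda x\cdot\xi+t\lambda^\sigma\omega(\xi))}m(t,\xi)\,d\xi,
\]
where each $(t\partial_t)^jm$ is a unit multiplier. Unless $\lambda\approx\lambda_Q$, the phase is not stationary and \eqref{nonst} holds again. It also holds for $\lambda\approx\lambda_Q$ if $\tau_Q\lesssim1$, and, by the rapid decay of $c_\lambda$, if $T\le4$. In the remaining case $Q^*\subset\{t>1\}$, and the stationary phase method gives $P_\lambda\ul=\re(Ae^{i\phi})$ with $|\mathcal DA|\lesssim c_\lambda\tau_Q^{-d}$.

The sum over $\lambda$ of the bounds \eqref{nonst} is $O(\min\{R^{-a_1},T^{-a_1/\sigma}\})$. On interior cells we put the corresponding terms, times a cutoff, into $v$. They may have a corner at $t=1$, where they vanish. Relative to their size, their second differences are $O(h)$ in a layer of thickness $O(h)$ and $O(h^2)$ elsewhere. This contributes $O(h^{3/2})$ in $\|\cdot\|_Q$, and $h^{3/2}\le e_Q(h)$. So \eqref{freeest} holds, and the last claim follows from \eqref{adm}.
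\end{proof}

\begin{theorem}\label{duhamel}
Let $F\in L^\infty_{\mathrm{loc}}(\R_+,L^2)$ be real and vanish for small $t$. If $\{F\}_Q\le Y_Q$ for all cells, then $[EF]_Q\lesssim W_Q$ for all cells.
\end{theorem}

The proof occupies the rest of this section. Write $P=P_1$. We shall show that, for some $c>0$ and every cell $Q_0=Q_{t_0,r}$,
\begin{equation}\label{goal}
[PEF]_{Q_0}\lesssim W(t_0,r)\big(\min\{r,1/r\}^c+\min\{r/t_0,t_0/r\}^c\big).
\end{equation}
By scaling, $P_\lambda EF$ then satisfies \eqref{goal} with $(t_0,r)$ replaced by $(\lambda^\sigma t_0,\lambda r)$ in the last factor. That factor is summable over dyadic $\lambda$ since $\sigma\ne1$, and the theorem follows.

We choose $C_1$ large, then $C_2$ large, and distinguish four zones:
\begin{align*}
Z_1&=\{r<C_1\jp{t_0},\ t_0\le C_2\}, & Z_2&=\{r\ge C_1\jp{t_0}\},\\
Z_3&=\{r\le t_0/C_1,\ t_0>C_2\}, & Z_4&=\{t_0/C_1<r<C_1\jp{t_0},\ t_0>C_2\}.
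\end{align*}
Let $I=[t_0/4,4t_0]$. Let $\zeta$ be a fixed smooth function of $(t/t_0,x/r)$, equal to $1$ on $Q_0$ and supported in $Q_0^*$.

\subsection*{Considerations in $Z_1$}
By \eqref{adm} there is $\kappa_1$ with
\[
\max\{\kappa,1-\mu_0\}<\kappa_1<\min\{2,(n-a)/\sigma\}.
\]
Since $\beta q<n$, we have
\begin{equation}\label{mass}
\int Y(s,|z|)\jp z^{-N}dz\lesssim\min\{s,1\}^{\kappa_1-2},
\end{equation}
and therefore
\begin{equation}\label{Sigma}
\min\{t,1\}^{1-\mu_0}\int_0^t\!\!\int\min\{s,1\}^{\mu_0}Y(s,|z|)\jp z^{-N}dz\,ds\lesssim\min\{t,1\}^\kappa\jp t .
\end{equation}
Let $U=PEF$. By \eqref{ker} and \eqref{Sigma}, the functions $U$ and $tU_t$ and all their space derivatives are $O(t_0^\kappa)$ on $Q_0^*$. By \eqref{mass}, so is $t^2U_{tt}=t^2PF-\mu tU_t-t^2\omega^2U$. Taking $v=\zeta U$ in \eqref{two}, we obtain
\[
[U]_{Q_0}\lesssim t_0^\kappa\lesssim r^\beta W(t_0,r).
\]

\subsection*{Considerations in $Z_2$}
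We first note that there is $\delta_0>0$ such that, for $R\ge1$ and $T\lesssim t\lesssim R$,
\begin{equation}\label{mono}
R^{n_*-1}\,T\Big(\frac{\jp T}{\jp t}\Big)^{b-\frac n2}Y(T,R)\lesssim R^{-\delta_0}\min\Big\{1,\frac{T}{\min\{t,R^\sigma\}}\Big\}^{\frac12}W(t,R).
\end{equation}
Indeed, $b-\frac n2>-\frac12$ and $Y$ does not depend on $T\le R^\sigma$, so we may assume $T\ge\min\{t,R^\sigma\}$. For $T=t\le R^\sigma$ the left side is at most $R^{n_*-1-\sigma}W$. For $R^\sigma\le T\le t\le R$, the left side divided by $W$ is comparable to a monomial in $T,t,R$. At the vertices $(T,t)=(R^\sigma,R^\sigma)$, $(R^\sigma,R)$, $(R,R)$ it is $R$ to the powers
\[
n_*-1-\sigma,\qquad n_*-1-\sigma+(1-\sigma)\Big(\frac n2-\beta\Big),\qquad n_*-b(q-1).
\]
These are negative, since $n_*\le2\sigma$, $\frac n2-\beta<\frac12$, and \eqref{short} holds.

Let $F'$ be the sum of the $F_Q$ with $r/32\le R\le32r$. If $(t,x)\in Q_0^*$ and $(s,z)$ is in the support of $F-F'$, then $|x-z|\gtrsim r+|z|$. So \eqref{ker} and \eqref{Sigma} show that $PE(F-F')$ and its $\Gamma$-derivatives are $O(r^{-N}\min\{t_0,1\}^\kappa)$ on $Q_0^*$. Since $\tau_{Q_0}\le r$, this term satisfies \eqref{goal}, with $v=A=0$ in \eqref{two}.

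Now let $U=PEF'$ and
\[
\Theta=\sum_{T\le8t_0}T\big(\jp T/\jp{t_0}\big)^{\mu/2}Y(T,r).
\]
The commutator $[S,P]$ is a unit multiplier. Hence the commutation relations and \eqref{energy} give, for $t\in I$,
\[
\sum_{V\in\{U,U_t\}}\big(\|V\|_{L^2}+\|\Gamma V\|_{L^2}\big)+t\|F'\|_{L^2}\lesssim r^{n/2}\Theta .
\]
We apply the pointwise inequality $|x||\nabla V|\lesssim|\Gamma V|+t|V_t|$ to $V=U$ and $V=U_t$. We have $\|\nabla V\|_{L^2}\approx\|V\|_{L^2}$, and by \eqref{ker} the $L^2$ norm of $\nabla V$ on $|x|\le r/128$ is $O(r^{-N}\Theta)$. Using the equation for $U_{tt}$ we find
\[
r\big(\|U\|_{L^2}+\|U_t\|_{L^2}\big)\lesssim r^{n/2}\Theta+\jp t\big(\|U\|_{L^2}+\|U_t\|_{L^2}\big).
\]
The last term is absorbed if $C_1$ is large. Thus $\|U\|_{L^\infty}\lesssim\|U\|_{L^2}\lesssim r^{n/2-1}\Theta$. We take $\rho=\mathbf 1_{Q_0}U$ in \eqref{two}. Since $\frac\mu2\ge b-\frac n2$, \eqref{mono} yields
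\[
[U]_{Q_0}\lesssim r^{n_*-1}\Theta\lesssim r^{-\delta_0/2}W(t_0,r).
\]

\subsection*{Splitting of the solution for $t_0>C_2$}
Let $\delta>0$ be small. We call a cell \emph{slow} if $T\ge1$ and $R\le T^{1-\delta}$, \emph{fast} if $R>\max\{1,T^{1-\delta}\}$, and \emph{initial} if $T<1$ and $R\le1$. Every cell is of exactly one type.

Let $Q$ be slow, and let $G_0$ be given by Lemma \ref{harm}, so that $\|G_0\|_{B_Q}\lesssim Y_Q$. Take an even $\varrho\in C_c^\infty(-\frac12,\frac12)$ of integral one, and put
\[
\tilde G=\int\varrho(h)\,G_0^{\,h/T}\,dh,\qquad v_Q=\omega^{-2}P\tilde G .
\]
Then $\|\tilde G\|_{B_Q}\lesssim Y_Q$. Both $G_0-\tilde G$ and $T^{-2}S_1^2\tilde G$ are integrals of symmetric second differences of $G_0$, so
\[
\|G_0-\tilde G\|_Q+T^{-2}\|S_1^2\tilde G\|_Q\lesssim e_Q(1/T)Y_Q .
\]
We have
\[
PF_Q-Lv_Q=P(F_Q-G_0)+P(G_0-\tilde G)-\omega^{-2}P\Big(\tilde G_{tt}+\frac\mu t\tilde G_t\Big).
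\]
In the first term we use Lemma \ref{harm}. In the last one we write
\[
(t\partial_t)^2=S_1^2+(x\cdot\nabla)(x\cdot\nabla-2S_1),\qquad x\cdot\nabla X=\dv(xX)-nX .
\]
In both we let the divergences act on $P$. It follows that $PF_Q-Lv_Q$ is a finite sum of terms $m(D)H$, with $m$ a unit multiplier, $H$ supported in $Q^*$, and
\begin{equation}\label{gain}
\|H\|_Q\lesssim Y_Q\Big(\tau_Q^{-1}+\lambda_Q^{-N}+e_Q(1/T)+\frac{\jp R}{T^2}\Big)\lesssim\frac{Y_Q}T\Big(\frac{\jp R}T\Big)^\ell .
\end{equation}
Here we used $\tau_Q^{-1}\le R/T^2$, $\lambda_Q\ge T^\delta$ and $(T/\tau_Q)^\eta=(R/T)^\ell$. The last factor in \eqref{gain} is what we gain from the regularity along rays.

For the other cells put $v_Q=0$. With $\alpha$ as in Lemma \ref{hankel}, define
\[
g_Q=t^{\mu/2}\,\overline\alpha(t\omega)\,\omega^{-1}(PF_Q-Lv_Q),\qquad w_Q(t)=\int_0^te^{i(t-s)\omega}g_Q(s)\,ds .
\]
Let $v$, $g$, $w$ be the sums of $v_Q$, $g_Q$, $w_Q$ over all cells. By \eqref{psi},
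\begin{equation}\label{split}
PEF=v+U,\qquad U=t^{-\mu/2}\im\big(\alpha(t\omega)w\big),\qquad w_t=i\omega w+g .
\end{equation}
Let $J=e^{it\omega}xe^{-it\omega}=x+t(\nabla\omega)(D)$ and $w^\sharp=|w|+|Jw|+t|g|$.

\begin{lemma}\label{half}
For $t_0>C_2$, $t\in I$ and $r'\ge1$,
\begin{align}
|w(t,x)|&\lesssim t_0^{d-b}\,t_0^{-1/2}\min\{\jp x,t_0\}^{-(n-1)/2},\label{w1}\\
\|w^\sharp\|_{L^2(I\times B_{r'})}&\lesssim t_0^{d-b}\min\{r',t_0\}^{1/2}.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
Only cells with $T\lesssim t_0$ contribute, and $b\le d$. So it suffices to prove both bounds for each $w_Q$ with $t_0^{d-b}$ replaced by a number $N_Q$, in such a way that
\begin{equation}\label{sum}
\sum_Q\jp T^{b-d}N_Q\lesssim1 .
\end{equation}
We write $\tilde w_Q=e^{-it\omega}w_Q$.

\emph{Initial cells.} Here $g_Q=0$ on $I$, and $\tilde w_Q$ is constant there. By Lemma \ref{hankel}(i),
\[
\|\jp x^2\tilde w_Q\|_{L^2}\lesssim N_Q:=T^{1+\mu_0}R^nY_Q .
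\]
As $n\le3$, this also bounds the $L^1$ norm. Both estimates follow from Lemma \ref{disp}, and \eqref{sum} follows from \eqref{Sigma}.

\emph{Fast cells.} Here $R>1$ and $T\le R^{1+2\delta}$. Put $M_Q=T\jp T^{\mu/2}R^{n/2}Y_Q$. The Fourier transform of $\tilde w_Q$ is a fixed unit multiplier times
\[
\int_0^t\mathcal H(s\omega)\widehat{F_Q}(s,\xi)\,ds,\qquad \mathcal H(s)=s^{\mu/2}e^{-is}\overline\alpha(s).
\]
On $\mathcal H(s\omega)$ the field $\xi\cdot\nabla_\xi$ acts as $\sigma s\partial_s$. Integrating by parts in $s$,
\[
\xi\cdot\nabla_\xi\int_0^t\mathcal H(s\omega)\widehat{F_Q}\,ds=\sigma t\mathcal H(t\omega)\widehat{F_Q}(t)-\int_0^t\mathcal H(s\omega)\big((S+n+\sigma)F_Q\big)^\wedge ds .
\]
The angular derivatives in $\xi$ produce rotations of $F_Q$. Hence $w_Q$, $Jw_Q$ and $tg_Q$ are sums of terms of two kinds:
\begin{itemize}
\item Duhamel integrals of sources of unit frequency which are $O(M_Q)$ in $L^1_tL^2_x$;
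\item terms $t\jp T^{\mu/2}m(t,D)F_Q(t)$ with $m$ a unit multiplier.
\end{itemize}
The first kind satisfies \eqref{w2} with constant $M_Q$, by Lemma \ref{disp}(ii) and Minkowski's inequality. The second kind vanishes on $I$ unless $T\approx t_0$. Since $|F_Q|\le Y_Q$, its norm in $L^2(I\times B_{r'})$ is then bounded by a constant times
\[
M_QT^{1/2}\min\{r'/R,1\}^{1/2}\lesssim M_Q\jp{T/R}^{1/2}\min\{r',t_0\}^{1/2}.
\]
We also see that $\|\jp x\tilde w_Q(t)\|_{L^2}\lesssim M_Q$. By Lemma \ref{disp}(i), the $L^1$ norm of $\tilde w_Q$ on $|x|\ge C(R+T)$ is $O(M_Q)$. On the complementary ball we use the Cauchy--Schwarz inequality, and get
\[
t^{n/2}\|w_Q(t)\|_{L^\infty}\lesssim\|\tilde w_Q(t)\|_{L^1}\lesssim M_Q(R+T)^{n_*-1}\log(2+R+T).
\]
So we may take $N_Q=M_QR^{n_*-1+2\delta}$. We use \eqref{mono} with $t=R$; the range $R\le T\le R^{1+2\delta}$ costs a further factor $R^{C\delta}$. This gives
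\[
\jp T^{b-d}N_Q\lesssim R^{-\delta_0+C\delta}\min\{1,T/R^\sigma\}^{1/2},
\]
which is summable over the fast cells if $\delta$ is small.

\emph{Slow cells.} By \eqref{gain} and Young's inequality,
\[
\big\|\jp{x/\jp R}^Ng_Q\big\|_{L^2_{t,x}}\lesssim M_Q:=T^{\mu/2}\min\{1,R\}^{n/2}(TR^n)^{1/2}\,\frac{Y_Q}T\Big(\frac{\jp R}T\Big)^\ell .
\]
The function $Jg_Q$ satisfies the same bound with $TM_Q$, and $J$ commutes with $\partial_t-i\omega$. Thus Lemma \ref{disp}(ii) gives \eqref{w2} with constant $T\jp R^{1/2}M_Q$.

The kernel in Lemma \ref{disp}(i) satisfies $\int_\R|\mathcal K(s,z)|^2ds\lesssim\jp z^{1-n}$. By the Cauchy--Schwarz inequality,
\[
|w_Q(t,x)|\lesssim M_Q\jp R^{n/2}\jp x^{-(n-1)/2}.
\]
We use this bound for $t\approx T$. For $t\ge8T$ we use instead
\[
|w_Q|\lesssim t^{-n/2}\|g_Q\|_{L^1_{t,x}}\lesssim M_Q\jp R^{n/2}T^{1/2}t^{-n/2}.
\]
Since $\jp R\lesssim T$, both estimates of the lemma hold with $N_Q=T\jp R^{n_*-1/2}M_Q$.

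For $1\le R\le T$, the expression $T^{b-d}N_Q$ is comparable to a monomial. At $R=T$ and at $R=1$ it is $T$ to the powers
\[
n_*-b(q-1)\qquad\text{and}\qquad \beta q-b(q-1)-\frac{n-1}2-\ell .
\]
These are negative by \eqref{short} and \eqref{ell}. For $R\le1$ the value at $R=1$ is multiplied by $R^{n-\beta q}$. This proves \eqref{sum}.
\end{proof}

Next we prove \eqref{goal} for the term $v$ of \eqref{split} in $Z_3\cup Z_4$, where $Q_0$ is interior. Only slow cells with $T\approx t_0$ contribute, and $v_Q=k*_x\tilde G$ for a fixed Schwartz function $k$. Convolution with a Schwartz function, acting from $|x|\approx R$ to $|x|\approx r$, has norm $O(\Xi)$ in $L^\infty$ and in the normalized $L^2$ norms, where
\[
\Xi=\min\{1,R\}^n\ \text{ if }R\approx r,\qquad \Xi=R^n\jp{R+r}^{-N}\ \text{ otherwise}.
\]
We let $\nabla$ fall on $\tilde G$ in the first case and on $k$ in the second. For the differences, note that $v_Q^h=k_h*\tilde G^h$ with $k_h=e^{nh}k(e^h\cdot)$. Hence
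\[
\Delta_h^2v_Q=k_{2h}*\Delta_h^2\tilde G+2(k_{2h}-k_h)*\Delta_h\tilde G+(k_{2h}-2k_h+k)*\tilde G,
\]
and the last two terms carry a factor $h^2$. Finally, $e_Q\lesssim\max\{1,R/r\}^\ell e_{Q_0}$. Since $\beta q<n$, we get
\[
\|\zeta v\|_{B_{Q_0}}\lesssim\sum_R\Xi\max\{1,R/r\}^\ell\big(t_0^{\beta-b}R^{-\beta}\big)^q\lesssim\min\{r^{\beta-\ell},r^{-2\sigma}\}W(t_0,r).
\]
As $\ell<\beta$, this is the required bound. It remains to estimate the term $U$ of \eqref{split}.

\subsection*{Considerations in $Z_3$}
On $Q_0^*$ the ratio $|x|/t$ is much smaller than the group speed of any unit frequency. So Lemma \ref{vanish} applies to the product of a unit multiplier and a cutoff in $x/t$. Together with $w_t=i\omega w+g$, it gives
\[
t\big(|U|+|\nabla_{t,x}U|\big)\lesssim t^{-\mu/2}\M w^\sharp\quad\text{on }Q_0^* .
\]
By \eqref{w2} we have $\|\M w^\sharp\|_{L^2(I\times B_{4r})}\lesssim t_0^{d-b}r^{1/2}$, also when $r\le1$. Using \eqref{w1} as well, we obtain
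\[
\|\zeta U\|_{L^\infty}+t_0\|\zeta U\|_{Q_0}+t_0\|\zeta\nabla_{t,x}U\|_{Q_0}\lesssim W',
\]
where
\[
W'=t_0^{-b}(t_0/r)^{\frac{n-1}2}=(r/t_0)^{\beta-\frac{n-1}2}W(t_0,r).
\]
Consequently
\[
\|\Delta_h^2(\zeta U)\|_{Q_0}\lesssim\min\{h,1/t_0\}W'\le h(ht_0)^{-\eta}W'\le(t_0/r)^\ell e_{Q_0}(h)W' .
\]
We use $\zeta U$ as the first term in \eqref{two}. Then \eqref{goal} follows, because $\ell<\beta-\frac{n-1}2$.

\subsection*{Considerations in $Z_4$}
Here $r\approx\tau_{Q_0}\approx t_0$, and we must show $[U]_{Q_0}\lesssim t_0^{-b}$. We modify $\phi$ outside a large fixed annulus in the variable $x/t$, so that $\phi=t\Phi(x/t)$ with $\Phi\in C_c^\infty$ real. For $j=0,\pm1$ put
\[
\|X\|_{(j)}=t_0^{b-d-1/2}\|\jp{t_0D}^jX\|_{L^2_{t,x}} .
\]
Functions that have not been cut off in time are restricted to $t\in I$. Note that $t_0^{-\mu/2}\|X\|_{Q_0}\approx t_0^{-b}\|X\|_{(0)}$, and that $\|w^\sharp\|_{(0)}\lesssim1$ by \eqref{w2}.

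Let $A_0=e^{-i\phi}w$. Then
\[
\nabla A_0=ie^{-i\phi}(D-\nabla\phi)w,\qquad \partial_tA_0=ie^{-i\phi}(\omega-\phi_t)w+e^{-i\phi}g .
\]
By \eqref{eik}, the symbols $\xi-\nabla\phi$ and $\omega(\xi)-\phi_t$ vanish when $x/t=-\nabla\omega(\xi)$. So Lemma \ref{vanish} gives
\begin{equation}\label{A1}
\|A_0\|_{(1)}+\|t\partial_tA_0\|_{(0)}\lesssim1 .
\end{equation}
Put $X=\zeta\,(t/t_0)^{-\mu/2}A_0$. On $Q_0$ we have
\[
U=\re\big(-it_0^{-\mu/2}Xe^{i\phi}\big)+\rho,\qquad \rho=t^{-\mu/2}\im\big((\alpha(t\omega)-1)w\big).
\]
By Lemma \ref{hankel}(i), $t(|\rho|+|\nabla_{t,x}\rho|)\lesssim t^{-\mu/2}\M w^\sharp$. In view of \eqref{w1}, \eqref{A1} and $\Gamma\phi=0$, all that is left to prove is
\begin{equation}\label{A2}
\|\Delta_h^2X\|_{(0)}\lesssim h^2+h(ht_0)^{-\eta}.
\end{equation}

Apply \eqref{wkb2} to $A_0$, with $m$ equal to $\omega$ on a large annulus. By \eqref{eik} and \eqref{A1}, we obtain the transport equation
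\[
\zeta S_1A_0=\zeta\,c(x/t)A_0+\zeta\,te^{-i\phi}g+\mathcal R,\qquad \|\mathcal R\|_{(-1)}\lesssim t_0^{-1},
\]
with $c$ smooth. Up to an error $O(t_0^{-N})$, only the finitely many cells with $T\approx R\approx t_0$ contribute to $\zeta g$. These cells are fast and interior, and they have $\lambda_Q\approx1$ and $\tau_Q\approx t_0$. For each of them,
\[
\|t^{1+\mu/2}F_Q\|_{(0)}\lesssim t_0^{1+b}Y_Q\approx t_0^{1-b(q-1)}\le1 .
\]
Let $m(\xi)=\varphi(|\xi|)/\omega(\xi)$. We use in turn $\alpha=1+O(1/t)$, estimate \eqref{wkb1}, and Lemma \ref{harm} with $k=N=1$, and find
\[
\big\|te^{-i\phi}g_Q-t^{1+\mu/2}m(\nabla\phi)G_1\big\|_{(-1)}\lesssim t_0^{-1},\qquad \|G_1\|_{B_Q}\lesssim Y_Q .
\]
Therefore $S_1X=X_1+X_2$, where
\[
\|S_1X_1\|_{(0)}\lesssim1,\qquad \|X_2\|_{(-1)}\lesssim t_0^{-1}.
\]
Now $\Delta_h^2X=\Delta_h\int_0^h(X_1+X_2)^{h'}dh'$. Pairing this identity with $\Delta_h^2X$ gives
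\[
\|\Delta_h^2X\|_{(0)}^2\lesssim h^2\|\Delta_h^2X\|_{(0)}+\frac h{t_0}\|\Delta_h^2X\|_{(1)} .
\]
By \eqref{A1}, $\|\Delta_h^2X\|_{(1)}\lesssim1$ and $\|\Delta_h^2X\|_{(0)}\lesssim h$. Hence
\[
\|\Delta_h^2X\|_{(0)}\lesssim h^2+\min\{h,(h/t_0)^{1/2}\}.
\]
This implies \eqref{A2}, since $\eta\le\frac12$. The proof of Theorem \ref{duhamel} is complete.\qed

\section{Proof of the existence results}\label{existence}

By \eqref{H} we have $p_0\ge1+\frac{2\sigma}n\ge\frac32$. Given $p>p_0$, we fix a real, compactly supported $f\in C^{1,1/2}(\R)$ with $f(z)=|z|^p$ for $|z|\le1$.

\begin{lemma}\label{nonlin}
For every cell, $\{f(u)\}_Q\lesssim\min\big\{[u]_Q^p,\,[u]_Q^{3/2}\big\}$.
\end{lemma}

\begin{proof}
The norm of $z\mapsto f(Mz)$ in $C^{1,1/2}[-1,1]$ is $O(\min\{M^p,M^{3/2}\})$. So it suffices to show $\{f(u)\}_Q\lesssim1$ when $[u]_Q<1$ and $f$ is any function in the unit ball of $C^{1,1/2}[-1,1]$ with $f(0)=0$.

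The bounds for $f(u)$ and $\Gamma f(u)$ follow from the chain rule. If $Q$ is interior, we take \eqref{two} and put
\[
V=v+\re(Ae^{i\theta}),\qquad G=\chi_Qf(V),\qquad H=\chi_Q\big(f(u)-f(u-\rho)\big).
\]
Then $|H|\le|\rho|$. The first derivatives of $f(V)$ in $(t,x)$ are bounded by those of $v$ and $A$, uniformly in $\theta$. For the second differences, Taylor's formula gives
\[
|\Delta_h^2f(V)|\lesssim|\Delta_h^2V|+|\Delta_hV|^{3/2}+|\Delta_hV^h|^{3/2}.
\]
Let $\|\cdot\|_3$ be the $L^3$ norm for the measure $dt\,dx/(TR^n)$. Since $|V|\le1$, we have $\|\Delta_h^2V\|_3\lesssim e_Q(h)^{2/3}$. Choose $k$ with $\frac12<2^kh\le1$. Iterating $\Delta_{2h}=2\Delta_h+\Delta_h^2$ gives Marchaud's identity
\[
\Delta_h=2^{-k}\Delta_{2^kh}-\sum_{j=0}^{k-1}2^{-j-1}\Delta_{2^jh}^2 .
\]
We have $e_Q(2^jh)\le2^{j(1+\ell)}e_Q(h)$ and $1+\ell<\frac32$. It follows that
\[
\|\Delta_hV\|_3\lesssim h+e_Q(h)^{2/3}\lesssim e_Q(h)^{2/3}.
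\]
Hence $\|\Delta_h^2f(V)\|_Q\lesssim e_Q(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
By Lemma \ref{param}, choose an admissible triple $(q,\beta,0)$ with $p_c<q\le p$. Put
\[
\|u\|_{\mathcal X}=\sup_Q\,[u]_Q/W_Q .
\]
Since $f$ is globally Lipschitz and $f(0)=0$, the iterates
\[
u^{(0)}=0,\qquad u^{(j+1)}=\eps\ul+Ef(u^{(j)})
\]
converge in $C([1,T],H^\sigma)\cap C^1([1,T],L^2)$ for every $T$. The limit $u$ is the global solution of $Lu=f(u)$ with the given data. As $\frac32\le q\le p$ and $W^q\le Y$, Lemma \ref{nonlin}, Proposition \ref{free} and Theorem \ref{duhamel} give
\[
\|u^{(j+1)}\|_{\mathcal X}\le C\eps+C\|u^{(j)}\|_{\mathcal X}^q .
\]
For small $\eps$ all iterates thus satisfy $\|u^{(j)}\|_{\mathcal X}\le2C\eps$. In the limit,
\[
|u(t,x)|\le2C\eps\,W(t,|x|).
\]
Let $x_0$ be a unit vector. The same argument applied to the translated datum gives $|u(t,x)|\lesssim\eps W(t,|x-x_0|)$. One of $|x|$ and $|x-x_0|$ is at least $\frac12$, so $|u|\lesssim\eps t^{\beta-b}$ everywhere. In particular $|u|\le1$ for small $\eps$. Then $f(u)=|u|^p$, and $u$ solves \eqref{CP}.
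\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmB}]
Put
\[
\nu=\frac{\gamma(p)}{p(p-1)}>0,\qquad a_p=\frac{2\sigma}{p-1}.
\]
Fix $\nu'>\nu$ and let $T_0=\eps^{-1/\nu'}$. We shall construct the solution on $[1,T_0]$.

Since $p>p_0$, we can choose $\mu_0$ so that $a_1>a_p$. Take $q>p_*$ close to $p_*$ and $\beta$ as in Lemma \ref{param}, and set
\[
c_0=\frac{2(q-p)}{q-1},\qquad c_1=bq-dp,\qquad \kappa=\frac{c_0}p .
\]
Since $\gamma(p_*)=0$, as $q\to p_*$ we have
\begin{equation}\label{lim}
\begin{gathered}
b\to d,\qquad c_1\to d(p_*-p)>0,\\
(p-1)c_1+c_0\to(p_*-p)\Big(d(p-1)+\frac2{p_*-1}\Big)=\gamma(p).
\end{gathered}
\end{equation}
The triple $(q,\beta,\kappa)$ is admissible. Indeed, $a+\sigma\kappa=aq/p<a_p<a_1$. If $p\ge2$, then $c_0<2\le p$. If $p<2$, then $n\ge2$, so that $q\le3$ and $c_0\le3-p\le p$. In both cases $\kappa\le1$.

For $T\ge\frac12$ we claim that
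\begin{equation}\label{loss}
W_Q^p\le T^{c_0}Y_Q,\qquad [\ul]_Q^p\lesssim T^{c_1}Y_Q .
\end{equation}
The first bound is an equality on exterior cells, and it follows from $W_Q\ge T^{-a/\sigma}$ on interior cells. For the second we use \eqref{freeest} and $a_1p>aq$. The $p$-th powers of the terms $R^{-a_1}$ and $T^{-a_1/\sigma}$ are $O(Y_Q)$. Since $\sigma c_1\le aq$, the remaining term satisfies
\[
\min\{1,\lambda_Q\}^{a_1p}\tau_Q^{-dp}=T^{c_1}\min\{1,\lambda_Q\}^{a_1p}\lambda_Q^{\sigma c_1}\tau_Q^{-bq}\le T^{c_1}\lambda_Q^{aq}\tau_Q^{-bq}.
\]
This proves \eqref{loss}.

With $\chi$ as in the Appendix, we now iterate
\[
v^{(0)}=0,\qquad v^{(j+1)}=E\big(\chi(t/T_0)f(\eps\ul+v^{(j)})\big).
\]
By Lemma \ref{nonlin}, \eqref{loss} and Theorem \ref{duhamel},
\[
\|v^{(j+1)}\|_{\mathcal X}\le C\eps^pT_0^{c_1}+CT_0^{c_0}\|v^{(j)}\|_{\mathcal X}^p .
\]
If $q$ is close enough to $p_*$, then \eqref{lim} gives $(\eps^pT_0^{c_1})^{p-1}T_0^{c_0}\to0$ as $\eps\to0$. So for small $\eps$ all iterates satisfy $\|v^{(j)}\|_{\mathcal X}\le2C\eps^pT_0^{c_1}=o(1)$. As in the previous proof, the limit $u$ of $\eps\ul+v^{(j)}$ satisfies $|u|\le1$, and it solves \eqref{CP} on $[1,T_0]$. Since $\nu'>\nu$ was arbitrary, the lower bound follows.

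For later use we note that \eqref{loss} also gives
\begin{equation}\label{early}
|u(t,x)|^p\lesssim\eps^pT_0^{c_1}Y(t,|x|)\le\eps^pT_0^{c_1}\,t^{-bq}(|x|/t)^{-\beta q}
\end{equation}
for $1\le t\le T_0$.
\end{proof}

\section{Proof of the nonexistence results via the test function method}\label{test}

Until the last proof of this section, $n\ge1$ and $0<\sigma<1$ are arbitrary. We use the inequality
\begin{equation}\label{frac}
\big|(-\Delta)^\sigma\jp x^{-n-2\sigma}\big|\lesssim\jp x^{-n-2\sigma},
\end{equation}
see \cite[Section 3]{DF}. The formal adjoint of $L$ is $L^*\Psi=\Psi_{tt}-(\mu\Psi/t)_t+\omega^2\Psi$.

\begin{proof}[Proof of Proposition \ref{propK}]
Let $\bar\mu=\min\{\mu,1\}$. The function $t^{\bar\mu}$ is annihilated by the temporal part of $L^*$. The condition $p\le p_0$ means that $2p'\ge1+\bar\mu+n/\sigma$. Suppose that $u$ is global. For $K,T\ge1$ we test the equation with
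\[
\Psi=t^{\bar\mu}\chi(t/T)^{2p'}\big\langle x/(KT^{1/\sigma})\big\rangle^{-n-2\sigma}.
\]
Let $\mathcal I=\iint|u|^p\Psi$, and let $\mathcal I'$ be the part of this integral with $t\ge T$. By \eqref{frac} and H\"older's inequality,
\[
\mathcal I+\eps\int u_1\Psi(1,x)\,dx=\iint uL^*\Psi\le CK^{n/p'}(\mathcal I')^{1/p}+CK^{n/p'-2\sigma}\mathcal I^{1/p}.
\]
Taking $K=1$ and $T\to\infty$, we see that $t^{\bar\mu}|u|^p$ is integrable. Hence $\mathcal I'\to0$ as $T\to\infty$. We now let $T\to\infty$ and then $K\to\infty$. Since $n/p'<2\sigma$, we get $\int u_1\,dx\le0$, a contradiction.
\end{proof}

\begin{lemma}\label{cap}
Let $T\ge2$ and $0<\Lambda\le T$, and let $u$ be a solution on $[1,3T]$. Then, with a constant independent of $u$,
\[
\int_T^{T+\Lambda}\!\!\int|u|^p\jp{x/\Lambda^{1/\sigma}}^{-n-2\sigma}dx\,dt\lesssim\Lambda^{1+n/\sigma-2p'} .
\]
\end{lemma}

\begin{proof}
Take $0\le\chi_1\in C_c^\infty(-\frac12,2)$ equal to $1$ on $[0,1]$, and test the equation with
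\[
\Psi=\chi_1\big((t-T)/\Lambda\big)^{2p'}\jp{x/\Lambda^{1/\sigma}}^{-n-2\sigma}.
\]
By \eqref{frac}, $|L^*\Psi|\lesssim\Lambda^{-2}\chi_1^{2p'-2}\jp{x/\Lambda^{1/\sigma}}^{-n-2\sigma}$. So the finite number $\mathcal I=\iint|u|^p\Psi$ satisfies $\mathcal I\lesssim\Lambda^{-2+(1+n/\sigma)/p'}\mathcal I^{1/p}$.
\end{proof}

Next we measure the radiation carried by $u$. Let $\hat\vartheta\in C_c^\infty(\R^n\setminus\{0\})$. With $y$ as in Lemma \ref{hankel}, put $V=y(t\omega)\vartheta$. Then $LV=0$, and Lemma \ref{disp}(i) gives
\[
|V|+|V_t|\lesssim t^{-d}\jp{x/t}^{-N},\qquad t\ge1 .
\]
Define
\[
\mathcal P(t)=t^\mu\int(u_tV-uV_t)\,dx,\qquad\text{so that}\qquad \mathcal P'(t)=t^\mu\int|u|^pV\,dx .
\]
Let $T^\sigma\le\Lambda\le T$, and let $0\le\chi_2\in C_c^\infty(0,1)$ have integral one. We integrate by parts in $t$ to remove the derivative from $u$, and then use H\"older's inequality and Lemma \ref{cap}. This gives
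\begin{equation}\label{av}
\begin{aligned}
\Big|\frac1\Lambda\int\chi_2\Big(\frac{t-T}\Lambda\Big)\mathcal P(t)\,dt\Big|
&\lesssim\frac{T^{\mu-d}}\Lambda\int_T^{T+\Lambda}\!\!\int|u|\jp{x/T}^{-N}dx\,dt\\
&\lesssim T^{d-n/p}\Lambda^{(n/\sigma-2p')/p}.
\end{aligned}
\end{equation}
For $\Lambda=T$ the right side is $T^{-\gamma(p)/(p(p-1))}$. For $\Lambda=T^\sigma$ it is $T^{d-2\sigma/(p-1)}$.

\begin{proof}[Proof of Proposition \ref{propS}]
Let $\mathcal P_v$ be defined like $\mathcal P$, with $v$ in place of $u$. It is constant in time, and the assumption implies $\mathcal P(t)\to\mathcal P_v$. One of the two powers of $T$ just computed is negative, so \eqref{av} gives $\mathcal P_v=0$ for every $\vartheta$. Thus
\[
y(\omega)v_t(1)=\omega y'(\omega)v(1).
\]
Since $v$ is real, the same holds with $\overline y$ in place of $y$. The Wronskian of $y$ and $\overline y$ does not vanish, so $v=0$.
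\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmB}]
We assume \eqref{H} again and keep the notation from the proof of the lower bound. Since $y$ has no zeros and $u_1\not\equiv0$, we can choose $\vartheta$ so that $\mathcal P(1)=\eps$. We shall show that $\mathcal P$ stays close to this value.

Let $\nu_1=\nu+(d+\nu)(p-1)-1$. By the definition of $\nu$,
\[
\sigma(d+\nu)+(1-\sigma)\frac np=a_p .
\]
If $a_p\le n/p$, this would give $d+\nu\le a_p=pa_p-2\sigma\le n-2\sigma\le d$, which is false. So $a_p>n/p$, and hence $d+\nu>a_p$. It follows that $\nu_1>\nu+2\sigma-1\ge\nu$. We fix $\nu'\in(\nu,\nu_1)$ and $T_0=\eps^{-1/\nu'}$.

Up to time $T_0$ we use \eqref{early}. Since $\beta q<n$ and $b(q-1)>1$,
\[
\int_1^{T_0}|\mathcal P'|\,dt\lesssim\eps^pT_0^{c_1}\int_1^{T_0}t^{d-bq}\,dt\lesssim\eps^pT_0^{c_1+d-b}.
\]
By \eqref{lim} and $d(p_*-1)<2$, as $q\to p_*$ we have
\[
c_1+d-b\to d(p_*-p)<\frac{\gamma(p)}p=\nu(p-1).
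\]
So the integral is $o(\eps)$ if $q$ was chosen close enough to $p_*$.

After time $T_0$ we use Lemma \ref{cap} with $\Lambda=T$. As long as $3T<T_\eps$,
\[
\int_T^{2T}|\mathcal P'|\,dt\lesssim T^{\mu-d+1+n/\sigma-2p'}=T^{-\nu_1}.
\]
The sum over $T=2^jT_0$, $j\ge0$, is $O(\eps^{\nu_1/\nu'})=o(\eps)$.

Thus $|\mathcal P(t)-\eps|\le\eps/2$ for $1\le t<T_\eps/4$, if $\eps$ is small. Now \eqref{av} with $\Lambda=T$ gives $\eps\lesssim T^{-\nu}$ whenever $2\le T<T_\eps/8$. Therefore $T_\eps\lesssim\eps^{-1/\nu}$.
\end{proof}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{lemma}{0}
\setcounter{equation}{0}

Here we gather the notation and the standard linear facts used above. They hold for all $n\ge1$ and $0<\sigma<1$.

\begin{notation}
We write $\jp x=(1+|x|^2)^{1/2}$, $p'=p/(p-1)$, $D=-i\nabla$ and $B_r=\{|x|<r\}$. The symbols $\lesssim$ and $\approx$ hide constants that depend only on the fixed parameters and, where they occur, on $u_1$ and $\vartheta$. The letter $N$ denotes an arbitrarily large exponent, and $\M X=\jp\cdot^{-N}*_x|X|$.
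\end{notation}

\begin{notation}
We fix $0\le\varphi\in C_c^\infty(\frac12,2)$ with $\sum_{\lambda\in2^{\mathbb Z}}\varphi(s/\lambda)=1$ for $s>0$, and we put $P_\lambda=\varphi(|D|/\lambda)$. We also fix a smooth nonincreasing $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\end{notation}

\begin{notation}
A \emph{unit multiplier} is a smooth function $m(\xi)$ supported in $\frac14\le|\xi|\le4$. It may depend on parameters, including time, provided that each $\xi$-derivative is uniformly bounded. Then $|m(D)X|\lesssim\M X$.
\end{notation}

\begin{lemma}\label{hankel}
Let $\psi(t,s,\xi)$ solve $\psi_{tt}+\frac\mu t\psi_t+\omega^2\psi=0$, with $\psi=0$ and $\psi_t=1$ at $t=s>0$. Let $0\le\mu_0<1$ and $\mu_0\le\mu$.
\begin{itemize}
\item[(i)] The equation $y''+\frac\mu ty'+y=0$ has a solution $y=t^{-\mu/2}e^{it}\alpha(t)$ with $\im(y'\overline y)=t^{-\mu}$ such that, for all $j\ge0$,
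\[
|(t\partial_t)^j(\alpha-1)|\lesssim t^{-1}\quad(t\gtrsim1),\qquad
|(t\partial_t)^j(t^{\mu/2}\alpha)|\lesssim t^{\mu_0}\quad(t\lesssim1).
\]
Moreover
\begin{equation}\label{psi}
\psi=\omega^{-1}(s/t)^{\mu/2}\im\big(e^{i(t-s)\omega}\alpha(t\omega)\overline\alpha(s\omega)\big).
\end{equation}
\item[(ii)] If $s\le t$ and $t\omega\lesssim1$, then $|\xi|^k|\nabla_\xi^k(t\partial_t)^j\psi|\lesssim t^{1-\mu_0}s^{\mu_0}$ for $j\le2$ and all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $y$ is a constant multiple of $t^{(1-\mu)/2}H^{(1)}_{(1-\mu)/2}(t)$. Part (i) restates the classical behavior of Hankel functions \cite{Wa} and the representation of \cite{Wi}, also used in \cite{EMN}. For (ii), let $\psi_0(t,s)=\int_s^t(s/s')^\mu ds'$, so that $\psi_0\le t-s$ and $\psi_0\lesssim t^{1-\mu_0}s^{\mu_0}$. It suffices to iterate the Volterra equation
\[
\psi(t,s)=\psi_0(t,s)-\omega^2\int_s^t\psi_0(t,s')\psi(s',s)\,ds',
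\]
which expands $\psi$ as an entire function of $\omega^2$.
\end{proof}

\begin{lemma}\label{disp}
Let $m$ be a unit multiplier.
\begin{itemize}
\item[(i)] The kernel $\mathcal K(t,x)$ of $e^{it\omega}m(D)$ is $O(\jp t^{-n/2})$. There is $C_0$ such that it is $O(\jp{|t|+|x|}^{-N})$ unless $|t|/C_0\le|x|\le C_0|t|$.
\item[(ii)] Let $m$ be independent of time, let $r,R\ge1$, and let $w=\int_{-\infty}^te^{i(t-s)\omega}m(D)g\,ds$. Then
\begin{gather*}
\|e^{it\omega}m(D)X\|_{L^2(\R\times B_r)}\lesssim r^{1/2}\|X\|_{L^2},\\
\sup_t\|w(t)\|_{L^2}+r^{-1/2}\|w\|_{L^2(\R\times B_r)}\lesssim R^{1/2}\|\jp{x/R}g\|_{L^2_{t,x}} .
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from stationary and nonstationary phase, since $\nabla\omega\ne0$ and $\det\nabla^2\omega\neq0$ on the support of $m$. Part (ii) is local smoothing as in \cite{AH,KPV}; we recall the argument. We may assume that $\partial_1\omega\neq0$ on the support of $m$. The change of variable $\xi_1\mapsto\omega$ and Plancherel's theorem show that $e^{it\omega}m(D)$ maps $L^2$ into $L^\infty_{x_1}L^2_{t,x'}$. By duality, $\|w(t)\|_{L^2}\lesssim\|g\|_{L^1_{x_1}L^2_{t,x'}}$. Finally, $\int e^{ix_1\xi_1}m(\xi)(\omega(\xi)-\tau+i0)^{-1}d\xi_1$ is bounded uniformly in $(x_1,\xi',\tau)$. So $g\mapsto w$ maps $L^1_{x_1}L^2_{t,x'}$ into $L^\infty_{x_1}L^2_{t,x'}$. The stated bounds follow by the Cauchy--Schwarz inequality in $x_1$.
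\end{proof}

These two lemmas have the following consequences for $0<s\le t$. First,
\begin{equation}\label{energy}
|\psi|+|\psi_t|\lesssim(\jp s/\jp t)^{\mu/2}\qquad\text{for }|\xi|\approx1 .
\end{equation}
Second, if $m$ is a unit multiplier independent of time, the kernel $K(t,s,x)$ of $m(D)\psi(t,s,D)$ satisfies
\begin{equation}\label{ker}
|K|+|tK_t|\lesssim\min\{t,1\}^{1-\mu_0}\min\{s,1\}^{\mu_0}\jp x^{-N}\qquad\text{if }t\lesssim1\text{ or }|x|>C_0t .
\end{equation}

\begin{lemma}\label{vanish}
Let $c(z,\xi)$ be smooth, with bounded derivatives, on $\R^n\times\{\frac14\le|\xi|\le4\}$, and let $c(-\nabla\omega(\xi),\xi)=0$. If $\hat w$ is supported in $\frac12\le|\xi|\le2$, then
\[
t\,|c(x/t,D)w|\lesssim\M\big(|w|+|Jw|\big),\qquad J=x+t(\nabla\omega)(D).
\]
\end{lemma}

\begin{proof}
We may multiply $c$ by a cutoff in $\xi$. Taylor's formula in $z$ gives $c=\tilde c\cdot(z+\nabla\omega(\xi))$, where the components of $\tilde c(z,\cdot)$ are unit multipliers. One integration by parts in $\xi$ yields
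\[
t\,c(x/t,D)w=\tilde c(x/t,D)\cdot Jw+i(\dv_\xi\tilde c)(x/t,D)w .\qedhere
\]
\end{proof}

\begin{lemma}
Let $m\in C_c^\infty(\R^n)$, and let $\phi=t\Phi(x/t)$ with $\Phi\in C_c^\infty$ real and $t\ge1$. Put $m_\phi=e^{-i\phi}m(D)e^{i\phi}$ and $|X|_j=\|\jp{tD}^jX\|_{L^2}$. Then, for some $c_m\in C_c^\infty$,
\begin{gather}
|m_\phi X-m(\nabla\phi)X|_{-1}\lesssim t^{-1}|X|_0,\label{wkb1}\\
\big|m_\phi X-m(\nabla\phi)X+i(\nabla m)(\nabla\phi)\cdot\nabla X-t^{-1}c_m(x/t)X\big|_{-1}\lesssim t^{-2}|X|_1 .\label{wkb2}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
m_\phi X(x)=\int\check m(z)e^{-iz\cdot\nabla\phi(x)}\Big(1+\frac i2\nabla^2\phi(x)(z,z)+O(t^{-2}\jp z^4)\Big)X(x-z)\,dz,
\]
and $\nabla^2\phi=t^{-1}(\nabla^2\Phi)(x/t)$. Expand $X(x-z)$ by Taylor's formula. In the term with the factor $1$, we use a remainder of order one for \eqref{wkb1} and of order two for \eqref{wkb2}. In the term with $\nabla^2\phi$ we use one order less. The main terms are those displayed, and all errors but one satisfy the required bound in $L^2$. The exception is the Taylor remainder in the term with the factor $1$. There we move one derivative outside, using that $\nabla_xe^{-iz\cdot\nabla\phi(x)}=O(|z|/t)$ and that $|\nabla X'|_{-1}\le t^{-1}|X'|_0$ for every $X'$.
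\end{proof}

\end{document}
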